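\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ext}{\mathrm{Ext}_{\sim,s}}
\newcommand{\cls}[1]{[\![#1]\!]}
\begin{document}
\title{Absorption on $l^{p}$ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Boedihardjo's absorption theorem for operators on $l^{p}$, $1<p<\infty$, in every case where its conclusion can hold. An explicit averaging map takes the place of quasicentral approximate identities. The same method gives his results on (i) inverses in $\Ext(\mathcal{A},K(l^{p}))$ and (ii) homotopy invariance, the latter with similarity constant $2$.
\end{abstract}
\maketitle
\tableofcontents

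\section{Introduction}
By a theorem of Voiculescu \cite{V}, a separable unital $C^{*}$-algebra of operators on $l^{2}$ absorbs, up to small compact perturbations, its separable unital representations that vanish on the compact operators. Arveson \cite{A} recast the proof in terms of quasicentral approximate identities. Two other basic results of extension theory are the existence of inverses in $\mathrm{Ext}$ and homotopy invariance \cite{BDF}, \cite{A}, \cite{K}. Boedihardjo \cite{B} found analogues of all three on $l^{p}$, with similarity in place of unitary equivalence. We know of no other proofs of these analogues.

Our main aim is a simpler proof of the $l^{p}$ absorption theorem \cite[Theorem 7.4]{B}. The usual outline is kept: the map to be absorbed is shown to be an approximate direct summand, with infinite multiplicity, of the given one. In \cite{B}, this step uses a weak convergence argument to produce quasicentral approximate identities, overlap estimates for their differences, smooth cutoffs by a second approximate identity, a correction by Auerbach's lemma, and a separate result on direct sums. We use none of these. Instead, we cut the basis of $l^{p}$ into blocks and spread the $b$th block evenly over $b$ copies of the space. This map is an isometry with an explicit left inverse, and a one-line identity shows that both almost intertwine the given operators. Each summand of each copy is then sent to its own finite set of coordinates. Sharp cutoffs suffice for this, because what they discard is close to an exact intertwiner.

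The other two principal results of \cite{B} come from the same identity. For homotopy invariance, the similarity is given by a formula. This removes the need for the functional calculus of \cite[Section 4]{B} and lowers the constant from $2500^{2}\cdot4^{8}$ to $2$.

Several ingredients are borrowed. Block tridiagonalization goes back to the proof of \cite[Lemma 1.2]{V}; see also \cite[Lemma 2.3]{B2}. That slowly varying multipliers almost commute with band operators is a familiar principle \cite{RRS}. Our Lemma \ref{average} does the job of the partition of the identity in \cite{A}, and the last step of the absorption proof is Pe{\l}czy\'nski's decomposition method \cite{P}. The local models in Theorem \ref{group} are essentially those of \cite[Lemmas 9.4 and 9.6]{B}. Shifting summands along finer and finer subdivisions of a homotopy is a known device for $C^{*}$-algebras; compare \cite[Section 2.3]{Ph}.

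One correction is needed. The absorption theorem is printed in \cite{B} for maps on arbitrary Banach spaces, and in that form it is false for $p\neq2$. We assume that the direct sum of these spaces is finite dimensional or isomorphic to $l^{p}$. The conclusion itself forces this, so no true case is lost. See the remark ending Section 4.

Sections 2 and 3 contain the preliminary lemmas, and Section 4 proves the absorption theorem (Theorem \ref{main}). Sections 5 and 6, which depend only on Section 2, treat inverses (Theorem \ref{group}) and homotopy invariance (Theorem \ref{homotopy} and Corollary \ref{invariance}). No result of \cite{B} is used.

Scalars are complex, $1<p<\infty$ and $\frac1p+\frac1q=1$. All direct sums are $l^{p}$ sums. We write $\mathcal{X}^{(\Gamma)}$ and $T^{(\Gamma)}$ for sums of copies of a space or an operator indexed by a countable set $\Gamma$, and use the superscript $(\infty)$ when $\Gamma=\mathbb{N}$. The projection of $l^{p}$ onto the first $m$ coordinates is $P_{m}$. The quotient map modulo compact operators is $\pi$, and $\|\ \|_{e}$ is the quotient norm. SOT and WOT are the strong and weak operator topologies.

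If $K,K'$ are compact and $(T_{n})$ is bounded, then
\begin{equation}\label{compact}
\begin{aligned}
\|T_{n}K\|&\to0&&\text{when }T_{n}\to0\text{ in SOT},\\
\|K'T_{n}\|&\to0&&\text{when }T_{n}^{*}\to0\text{ in SOT},\\
\|K'T_{n}K\|&\to0&&\text{when }T_{n}\to0\text{ in WOT}.
\end{aligned}
\end{equation}
The first two statements apply to $T_{n}=I-P_{n}$. We also quote two theorems from \cite{P}, neither of which enters the proof of Theorem \ref{main}:
\begin{enumerate}[(P1)]
\item a complemented subspace of $l^{p}$ is finite dimensional or isomorphic to $l^{p}$;
\item the $l^{p}$ sum of a sequence of nonzero finite dimensional Hilbert spaces is isomorphic to $l^{p}$.
\end{enumerate}

Let $\Lambda$ be a countable set, listed as $\alpha_{1},\alpha_{2},\ldots$ with repetitions allowed. Given arbitrary maps $\psi:\Lambda\to B(\mathcal{X})$ and $\rho:\Lambda\to B(\mathcal{Y})$ and an operator $T:\mathcal{X}\to\mathcal{Y}$, put
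\[\partial_{\alpha}T=T\psi(\alpha)-\rho(\alpha)T.\]
The two maps will be clear from the context. We have
\begin{equation}\label{leibniz}
\partial_{\alpha}(ST)=(\partial_{\alpha}S)T+S\,\partial_{\alpha}T,\qquad
\partial_{\alpha}(T^{-1})=-T^{-1}(\partial_{\alpha}T)T^{-1}.
\end{equation}
Call a bounded sequence $(T_{k})$ an {\it asymptotic intertwiner} from $\psi$ to $\rho$ if, for each $\alpha$, the operators $\partial_{\alpha}T_{k}$ are all compact and tend to $0$ in norm. By (\ref{leibniz}), sums, products and uniformly bounded inverses of asymptotic intertwiners are asymptotic intertwiners.

The maps $\psi$ and $\rho$ are {\it approximately similar} if some asymptotic intertwiner $(S_{k})$ between them has uniformly bounded inverses. Equivalently, as in \cite{B}, $\sup_{k}\|S_{k}\|\|S_{k}^{-1}\|<\infty$ and the differences $\rho(\alpha)-S_{k}\psi(\alpha)S_{k}^{-1}$ are compact and tend to $0$. They are {\it $\lambda$-similar modulo compact operators} if there is an invertible $S$ with $\|S\|\|S^{-1}\|\leq\lambda$ and every $\partial_{\alpha}S$ compact.

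\section{Slowly varying multipliers}
A {\it blocking} is a sequence of integers $0=m_{0}<m_{1}<\ldots$. Put $Q_{b}=P_{m_{b}}-P_{m_{b-1}}$ for $b\geq1$ and $Q_{b}=0$ for $b\leq0$. An operator $T$ on $l^{p}$ has {\it degree} $d$ if $TQ_{b}=Q_{b+d}T$ for all $b\in\mathbb{Z}$. Let $\mathcal{B}$ be the closed linear span of the operators that have a degree. It contains the matrix units, hence all compact operators.

\begin{lemma}\label{blocking}
Let $T_{1},T_{2},\ldots\in B(l^{p})$. There is a blocking for which every $T_{i}$ lies in $\mathcal{B}$. The numbers $m_{b}$ can be made to exceed any prescribed sequence.
\end{lemma}
\begin{proof}
Having chosen $m_{b}$, use (\ref{compact}) to take $m_{b+1}$ so large that the finite rank operator
\[K_{i,b}=(I-P_{m_{b+1}})T_{i}Q_{b}+Q_{b}T_{i}(I-P_{m_{b+1}})\]
has norm at most $2^{-b}$ for $i\leq b$. Then $\sum_{b}K_{i,b}$ is compact. Subtracting it from $T_{i}$ leaves a block tridiagonal operator, which is a sum of three operators of degrees $-1$, $0$ and $1$.
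\end{proof}

Fix a blocking and identify $(l^{p})^{(\Gamma)}$ with $l^{p}(\Gamma\times\mathbb{N})$. Let $A=(A_{b})_{b\geq1}$ be a bounded sequence of operators from $l^{p}(\Gamma)$ to $l^{p}(\Gamma')$. For $k\geq0$, define $[A]_{k}:(l^{p})^{(\Gamma)}\to(l^{p})^{(\Gamma')}$ by letting it act as $A_{b+k}$ on the fibre $l^{p}(\Gamma\times\{j\})$ whenever $m_{b-1}<j\leq m_{b}$. This is a direct sum over $j$, so $\|[A]_{k}\|=\sup_{b>k}\|A_{b}\|$.

Call $A$ {\it null} if each $A_{b}$ is compact and $\|A_{b}\|\to0$. In that case each $[A]_{k}$ is compact and $\|[A]_{k}\|\to0$. Call $A$ {\it slow} if $(A_{b+1}-A_{b})_{b\geq1}$ is null.

\begin{lemma}\label{slow}
Let $A$ be slow and let $T\in\mathcal{B}$. Then the operators $[A]_{k}T^{(\Gamma)}-T^{(\Gamma')}[A]_{k}$ are compact and tend to $0$ in norm as $k\to\infty$.
\end{lemma}
\begin{proof}
These operators depend linearly on $T$ and have norm at most $2\|T\|\sup_{b}\|A_{b}\|$. So we may suppose that $T$ has degree $d$. Set $A_{b}=A_{1}$ for $b\leq0$. The sequence $N_{b}=A_{b+d}-A_{b}$ is null, and
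\[[A]_{k}T^{(\Gamma)}-T^{(\Gamma')}[A]_{k}=T^{(\Gamma')}[N]_{k}.\qedhere\]
\end{proof}

\begin{lemma}\label{average}
Let $\psi:\Lambda\to\mathcal{B}$. There are asymptotic intertwiners $(C_{k})_{k\geq0}$ from $\psi$ to $\psi^{(\infty)}$ and $(D_{k})_{k\geq0}$ from $\psi^{(\infty)}$ to $\psi$ such that $D_{k}C_{k}=I$. Their $n$th components are the compact diagonal operators
\begin{equation}\label{components}
\sum_{b\geq\max(1,n-k)}(b+k)^{-1/p}Q_{b}\quad\text{and}\quad\sum_{b\geq\max(1,n-k)}(b+k)^{-1/q}Q_{b},
\end{equation}
respectively.
\end{lemma}
\begin{proof}
Consider the unit vectors
\[\xi_{b}=b^{-1/p}(e_{1}+\ldots+e_{b}),\qquad\xi_{b}^{*}=b^{-1/q}(e_{1}^{*}+\ldots+e_{b}^{*})\]
as operators $\mathbb{C}\to l^{p}$ and $l^{p}\to\mathbb{C}$. Then $\xi_{b}^{*}\xi_{b}=1$. Since
\[\|\xi_{b+1}-\xi_{b}\|\leq(b+1)^{-1/p}+1-\left(\tfrac{b}{b+1}\right)^{1/p}\to0,\]
the sequence $\xi$ is slow, and likewise $\xi^{*}$. Take $C_{k}=[\xi]_{k}$ and $D_{k}=[\xi^{*}]_{k}$, and apply Lemma \ref{slow}.
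\end{proof}

\section{Domination}
Let $\psi:\Lambda\to B(\mathcal{X})$, let $\rho:\Lambda\to B(l^{p})$ and let $\lambda\geq1$. Following \cite[Section 6]{B}, write $\psi\stackrel{\lambda}{\ll}\rho$ when there are $V_{n}:\mathcal{X}\to l^{p}$ and $E_{n}:l^{p}\to\mathcal{X}$ such that, for each $\alpha\in\Lambda$,
\begin{enumerate}[(i)]
\item $\|V_{n}\|\leq\lambda$ and $\|E_{n}\|\leq1$;
\item $E_{n}V_{n}\to I$ in SOT;
\item $\partial_{\alpha}V_{n}\to0$ in SOT;
\item $(\partial_{\alpha}E_{n})^{*}\to0$ in SOT;
\item $V_{n}\to0$ in WOT.
\end{enumerate}
In this situation $E_{n}\rho(\alpha)V_{n}\to\psi(\alpha)$ in SOT, so $\|\psi(\alpha)\|\leq\lambda\|\rho(\alpha)\|$. Direct sums of such maps, with a common $\lambda$, are therefore well defined.

\begin{lemma}\label{cut}
Let $\mathcal{X}$ be reflexive and let $\psi\stackrel{\lambda}{\ll}\rho$. Let $C:\mathcal{Z}\to\mathcal{X}$ and $D:\mathcal{X}\to\mathcal{Z}$ be compact operators. Let $r,s\in\mathbb{N}$ and $\epsilon>0$. Then there are $N>m>r$ and $n$ such that
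\[V=(P_{N}-P_{m})V_{n}\quad\text{and}\quad E=E_{n}(P_{N}-P_{m})\]
satisfy, for $\alpha\in\{\alpha_{1},\ldots,\alpha_{s}\}$,
\begin{equation}\label{three}
\|(\partial_{\alpha}V)C\|<\epsilon,\qquad\|D\,\partial_{\alpha}E\|<\epsilon,\qquad\|D(EV-I)C\|<\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
By reflexivity, we may pass to a subsequence along which $E_{n}$ has a WOT limit $E_{\infty}$. By (iv), $\partial_{\alpha}E_{\infty}=0$. Put $F_{n}=E_{n}-E_{\infty}$. Then $\partial_{\alpha}F_{n}=\partial_{\alpha}E_{n}$, and $F_{n}V_{n}\to I$ in WOT by (ii) and (v). So by (\ref{compact}), the three norms in (\ref{three}), computed for the pair $(V_{n},F_{n})$ in place of $(V,E)$, tend to $0$.

It remains to compare the two pairs. For compact $K:\mathcal{Z}\to\mathcal{X}$ and $K':\mathcal{X}\to\mathcal{Z}$, (\ref{compact}) and (v) give
\begin{align*}
\lim_{n}\lim_{N}\|(V-V_{n})K\|&=\lim_{n}\|P_{m}V_{n}K\|=0,\\
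\lim_{n}\lim_{N}\|K'(E-F_{n})\|&=\lim_{n}\|K'(E_{\infty}-E_{n}P_{m})\|=\|K'E_{\infty}(I-P_{m})\|,
\end{align*}
and the last norm tends to $0$ as $m\to\infty$. Use this for $K=C,\ \psi(\alpha)C$ and $K'=D,\ D\psi(\alpha)$, noting that $EV-F_{n}V_{n}=(E-F_{n})V+F_{n}(V-V_{n})$. Choosing first $m$, then $n$, then $N$ large gives (\ref{three}).
\end{proof}

\section{The absorption theorem}
\begin{lemma}\label{retract}
Let $\rho:\Lambda\to B(l^{p})$. Let $\sigma:\Lambda\to B(\mathcal{Z})$ be a countable direct sum of maps $\sigma_{i}\stackrel{\lambda}{\ll}\rho$, where $\mathcal{Z}$ is isomorphic to $l^{p}$. Then there are asymptotic intertwiners $(L_{k})$ from $\sigma$ to $\rho$ and $(R_{k})$ from $\rho$ to $\sigma$ with $R_{k}L_{k}=I$.
\end{lemma}
\begin{proof}
Lemmas \ref{blocking} and \ref{average}, transported to $\mathcal{Z}$ by an isomorphism, give asymptotic intertwiners $C_{k}:\mathcal{Z}\to\mathcal{Z}^{(\infty)}$ and $D_{k}:\mathcal{Z}^{(\infty)}\to\mathcal{Z}$ with compact components and $D_{k}C_{k}=I$. Write $\mathcal{Z}^{(\infty)}=\bigoplus_{j\geq1}\mathcal{Z}_{j}$, where $\sigma^{(\infty)}$ acts on each $\mathcal{Z}_{j}$ as one of the $\sigma_{i}$. The components $C_{k,j}:\mathcal{Z}\to\mathcal{Z}_{j}$ and $D_{k,j}:\mathcal{Z}_{j}\to\mathcal{Z}$ for this finer decomposition are still compact.

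Fix $k\geq1$. For $j=1,2,\ldots$ in turn, apply Lemma \ref{cut} to $C_{k,j}$ and $D_{k,j}$, with $s=j+k$ and $\epsilon=2^{-j-k}$, and call the resulting operators $V^{j}$ and $E^{j}$. Choose the intervals $(m,N]$ to be pairwise disjoint. Define $V:\mathcal{Z}^{(\infty)}\to l^{p}$ and $E:l^{p}\to\mathcal{Z}^{(\infty)}$ by
\[V(z_{j})_{j}=\sum_{j}V^{j}z_{j},\qquad Ey=(E^{j}y)_{j}.\]
By disjointness, $\|V\|\leq\lambda$, $\|E\|\leq1$ and $EV=\bigoplus_{j}E^{j}V^{j}$. Put $L_{k}=VC_{k}$ and $R_{k}=D_{k}E$. Then
\begin{align*}
\partial_{\alpha}L_{k}&=V\,\partial_{\alpha}C_{k}+\sum_{j}(\partial_{\alpha}V^{j})C_{k,j},\\
\partial_{\alpha}R_{k}&=(\partial_{\alpha}D_{k})E+\sum_{j}D_{k,j}\,\partial_{\alpha}E^{j},\\
R_{k}L_{k}-I&=\sum_{j}D_{k,j}(E^{j}V^{j}-I)C_{k,j}.
\end{align*}
For $\alpha=\alpha_{i}$, the $j$th term of each series is compact and has norm at most $2^{-j-k}$ as soon as $j+k\geq i$. So the sums are compact, and they have norm at most $2^{-k}$ when $k\geq i$. Thus $(L_{k})$ and $(R_{k})$ are asymptotic intertwiners and $\|R_{k}L_{k}-I\|\leq\frac12$. Finally, replace $R_{k}$ by $(R_{k}L_{k})^{-1}R_{k}$.
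\end{proof}

\begin{theorem}\label{main}
Let $\Lambda$ be countable, let $\rho:\Lambda\to B(l^{p})$ and let $\lambda\geq1$. For $i\in\mathbb{N}$, let $\psi_{i}:\Lambda\to B(\mathcal{X}_{i})$ satisfy $\psi_{i}\stackrel{\lambda}{\ll}\rho$. Assume that $\mathcal{X}=\bigoplus_{i}\mathcal{X}_{i}$ is finite dimensional or isomorphic to $l^{p}$. Then $\rho$ and $\rho\oplus\psi_{1}\oplus\psi_{2}\oplus\ldots$ are approximately similar.
\end{theorem}
\begin{proof}
We may assume $\mathcal{X}\neq\{0\}$, so that $\mathcal{Z}=\mathcal{X}^{(\infty)}$ is isomorphic to $l^{p}$. Let $\psi=\bigoplus_{i}\psi_{i}$ and apply Lemma \ref{retract} to $\sigma=\psi^{(\infty)}$. The isometry
\[U:\mathcal{Z}\oplus\mathcal{X}\to\mathcal{Z},\qquad U((x_{1},x_{2},\ldots),x)=(x,x_{1},x_{2},\ldots),\]
is invertible and intertwines $\sigma\oplus\psi$ with $\sigma$ exactly. Define $S_{k}:l^{p}\oplus\mathcal{X}\to l^{p}$ by
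\[S_{k}(y,x)=(I-L_{k}R_{k})y+L_{k}U(R_{k}y,x).\]
Since $R_{k}L_{k}=I$, this operator has the inverse
\[S_{k}^{-1}z=((I-L_{k}R_{k})z,0)+(L_{k}\oplus I)U^{-1}R_{k}z,\]
which is bounded uniformly in $k$. Being a sum of products of asymptotic intertwiners, $(S_{k})$ is an asymptotic intertwiner from $\rho\oplus\psi$ to $\rho$.
\end{proof}

\begin{remark}
The assumption on $\mathcal{X}$ is necessary. The conclusion makes $l^{p}\oplus\mathcal{X}$ isomorphic to $l^{p}$, and then (P1) applies to $\mathcal{X}$.

The assumption holds in all the applications in \cite{B}, where the $\mathcal{X}_{i}$ are $l^{p}$ spaces on countable sets. More generally, it holds if each $\mathcal{X}_{i}$ is finite dimensional or isomorphic to $l^{p}$ with a common constant. Indeed, in finite dimensions the convergence $E_{n}V_{n}\to I$ is in norm. So the identities of all the $\mathcal{X}_{i}$ factor through $l^{p}$ with a common bound, $\mathcal{X}$ is isomorphic to a complemented subspace of $l^{p}$, and (P1) applies.

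It does not follow from domination alone, contrary to the paragraph before \cite[Theorem 7.4]{B}. Let $p\neq2$, $\mathcal{X}_{i}=L^{p}[0,1]$, $\psi_{i}=0$ and $\rho=0$. Identify the step functions on the dyadic intervals of length $2^{-n}$ isometrically with the range of $P_{n+2^{n}}-P_{n}$. Let $V_{n}$ be the conditional expectation onto this space and let $E_{n}$ be the coordinate projection onto it. These show that $\psi_{i}\stackrel{1}{\ll}\rho$. But $l^{p}\oplus\mathcal{X}$ contains a copy of $l^{2}$, and $l^{p}$ does not.
\end{remark}

\section{Inverses in $\Ext(\mathcal{A},K(l^{p}))$}
We recall the terminology of \cite[Section 8]{B}. Let $\mathcal{A}$ be a separable unital Banach algebra. Homomorphisms are bounded and unital. An {\it isomorphic extension} is a homomorphism $\mathcal{A}\to B(l^{p})/K(l^{p})$ that is bounded below. It is {\it trivial} if it lifts to a homomorphism into $B(l^{p})$. Two extensions are {\it equivalent} if they are conjugate by $\pi(S)$ for an invertible operator $S$; thus any space isomorphic to $l^{p}$ may be used in place of $l^{p}$. The classes form a semigroup under direct sum, and $\Ext(\mathcal{A},K(l^{p}))$ is its quotient by the trivial classes. The image $\cls{\phi}$ of $\phi$ is invertible exactly when $\phi\oplus\phi'$ is trivial for some isomorphic extension $\phi'$.

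If $\mathcal{A}$ is isomorphic to a subalgebra of $B(l^{p})$, then it has a trivial isomorphic extension $\pi\circ\theta$: restrict to the range of the unit, take infinitely many copies, and use (P1). We assume this of $\mathcal{A}$ and fix such a $\theta$. We also use the consequence of (\ref{compact}) that $\|T(I-P_{m})\|\to\|T\|_{e}$ for operators from $l^{p}$, and $\|(I-P_{m})T\|\to\|T\|_{e}$ for operators into $l^{p}$.

\begin{lemma}\label{inverse}
Let $\phi=\pi\circ\psi$ be an isomorphic extension, and let $\Lambda\subset\mathcal{A}$ be countable with dense span. Let $\eta_{n}:\mathcal{A}\to B(\mathcal{Y}_{n})$ be uniformly bounded homomorphisms, with $\mathcal{Y}=\bigoplus_{n}\mathcal{Y}_{n}$ isomorphic to $l^{p}$. Suppose that $V_{n}:l^{p}\to\mathcal{Y}_{n}$ and $E_{n}:\mathcal{Y}_{n}\to l^{p}$ have bounded essential norms, that each $E_{n}V_{n}-I$ is compact, and that $\|\partial_{\alpha}V_{n}\|_{e}+\|\partial_{\alpha}E_{n}\|_{e}\to0$ for $\alpha\in\Lambda$. Then $\cls{\phi}$ is invertible.
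\end{lemma}
\begin{proof}
After compact perturbations, $(V_{n})$ and $(E_{n})$ are bounded. By Lemma \ref{blocking}, choose a blocking with $\psi(\Lambda)\subset\mathcal{B}$, growing so fast that $\Pi_{n}=I-P_{m_{n-1}}$ satisfies
\[\|(\partial_{\alpha}V_{n})\Pi_{n}\|+\|\Pi_{n}\partial_{\alpha}E_{n}\|+\|(E_{n}V_{n}-I)\Pi_{n}\|\to0\qquad(\alpha\in\Lambda).\]
By (\ref{components}), the $n$th components of $C_{0}$ and $D_{0}$ are compact and are unchanged on multiplication by $\Pi_{n}$. Hence, by truncating in $n$, the operator $(\bigoplus T_{n})C_{0}$ is compact whenever $\|T_{n}\Pi_{n}\|\to0$, and $D_{0}(\bigoplus T_{n})$ is compact whenever $\|\Pi_{n}T_{n}\|\to0$. So for $L=(\bigoplus V_{n})C_{0}$ and $R=D_{0}(\bigoplus E_{n})$, the operators $\partial_{\alpha}L$, $\partial_{\alpha}R$ and $K=I-RL$ are compact.

Choose $m$ with $\|(I-P_{m})K\|<1$. Define $L'x=(Lx,Kx)\in\mathcal{Y}\oplus l^{p}$ and $R'(y,z)=Ry+P_{m}z$. Then $R'L'=I-(I-P_{m})K$ is invertible. Replacing $R'$ by $(R'L')^{-1}R'$, we get $R'L'=I$. Modulo compact operators, $L'$ and $R'$ intertwine $\psi$ and $\eta=(\bigoplus\eta_{n})\oplus\theta$ on $\Lambda$, and so on all of $\mathcal{A}$.

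Let $\zeta(a)$ be the restriction of $(I-L'R')\eta(a)$ to $\ker R'$. The isomorphism $(x,y)\mapsto L'x+y$ from $l^{p}\oplus\ker R'$ onto $\mathcal{Y}\oplus l^{p}$ carries $\psi\oplus\zeta$ to $\eta$ modulo compact operators. In particular, $\pi\circ\zeta$ is a homomorphism. By (P1), $\ker R'\oplus l^{p}$ is isomorphic to $l^{p}$. So $\phi'=\pi\circ(\zeta\oplus\theta)$ is an isomorphic extension, and $\phi\oplus\phi'$ is equivalent to the trivial extension $\pi\circ(\eta\oplus\theta)$.
\end{proof}

\begin{theorem}\label{group}
The semigroup $\Ext(\mathcal{A},K(l^{p}))$ is a group in each of the following cases:
\begin{enumerate}[(a)]
\item $\mathcal{A}=C(M)$, where $M\subset\mathbb{R}^{d}$ is compact and nonempty;
\item $\mathcal{A}$ is the closed algebra generated by the left regular representation on $l^{p}(G)$ of a countable amenable group $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
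Both algebras embed in $B(l^{p})$. We check the hypotheses of Lemma \ref{inverse} for an isomorphic extension $\phi=\pi\circ\psi$.

(a) Fix $n$. Take nonzero $g_{1},\ldots,g_{r}\geq0$ in $C(M)$ with $\sum g_{i}^{2}=1$, with supports of diameter at most $1/n$, and with at most $2^{d}$ of them nonzero at any point. Square roots of products of hat functions on a fine grid will do. Choose $w_{i}$ in the support of $g_{i}$. Let $\mathcal{Y}_{n}$ consist of the $r$-tuples $(y_{i})$ in $l^{p}$ with the norm $\|(\sum|y_{i}|^{2})^{1/2}\|_{p}$, and let $\eta_{n}(h)(y_{i})=(h(w_{i})y_{i})$. Each $\eta_{n}$ is contractive, and $\bigoplus\mathcal{Y}_{n}$ is isomorphic to $l^{p}$ by (P2).

Khintchine's inequality states that $(\sum|v_{i}|^{2})^{1/2}\leq c_{p}(\mathbb{E}|\sum\pm v_{i}|^{p})^{1/p}$ for scalars $v_{i}$ and independent uniform signs. Applied in each coordinate, it bounds the norm of a column $x\mapsto(T_{i}x)$ from $l^{p}$ to $\mathcal{Y}_{n}$ by $c\max_{\pm}\|\sum\pm T_{i}\|$, where $c=\max(c_{p},c_{q})$. By duality, the same bound holds for the row $(y_{i})\mapsto\sum T_{i}y_{i}$. Apply this to $T_{i}=\psi(h_{i})(I-P_{m})$ and to $T_{i}=(I-P_{m})\psi(h_{i})$, and let $m\to\infty$. We find that the column and the row with entries $\psi(h_{i})$ have essential norm at most $c\|\phi\|\,\|\sum|h_{i}|\|_{\infty}$.

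Let $V_{n}$ and $E_{n}$ be the column and the row with entries $\psi(g_{i})$. Their essential norms are at most $2^{d}c\|\phi\|$, and $E_{n}V_{n}-I$ is compact. Up to sign and compact operators, $\partial_{h}V_{n}$ and $\partial_{h}E_{n}$ have entries $\psi((h-h(w_{i}))g_{i})$. Their essential norms tend to $0$ by the uniform continuity of $h$.

(b) Regard $\Lambda=G$ as a subset of $\mathcal{A}$, and choose $\psi$ with $c=\sup_{g}\|\psi(g)\|<\infty$. Let $\eta_{n}$ be the action of $\mathcal{A}$ on the first variable of $\mathcal{Y}_{n}=l^{p}(G\times\mathbb{N})$, so that $(\eta_{n}(g)y)_{s}=y_{g^{-1}s}$. For a F{\o}lner sequence $(F_{n})$, put
\[V_{n}x=|F_{n}|^{-1/p}\big(1_{F_{n}}(s)\psi(s^{-1})x\big)_{s\in G},\qquad E_{n}y=|F_{n}|^{-1/q}\sum_{s\in F_{n}}\psi(s)y_{s}.\]
Both have norm at most $c$, and $E_{n}V_{n}-I$ is compact. Modulo compact operators, all but $|gF_{n}\Delta F_{n}|$ entries of $\partial_{g}V_{n}$ and of $\partial_{g}E_{n}$ cancel. Writing $\delta_{n}=|gF_{n}\Delta F_{n}|/|F_{n}|$, we get $\|\partial_{g}V_{n}\|_{e}\leq c\delta_{n}^{1/p}\to0$ and $\|\partial_{g}E_{n}\|_{e}\leq c\delta_{n}^{1/q}\to0$.
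\end{proof}

\section{Homotopy invariance}
Let $\Gamma_{n}=2^{-n}\mathbb{Z}\cap[0,1]$ for $n\geq0$. Put $\Gamma=\bigcup_{n}\Gamma_{n}$ and $\Gamma_{+}=\Gamma\setminus\{0\}$. For $f\in C[0,1]$, let $F$ be the diagonal operator on $l^{p}(\Gamma)$ with entries $f(u)$. Let $F'$ be obtained from $F$ by changing the entry at $0$ to $f(1)$.

\begin{lemma}\label{cycle}
There is a slow sequence $(A_{b})$ of invertible operators on $l^{p}(\Gamma)$ such that
\begin{enumerate}[(i)]
\item $\|A_{b}\|\leq\sqrt2$ and $\|A_{b}^{-1}\|\leq\sqrt2$;
\item the matrix of $A_{b}-I$ is supported in $\Gamma_{b}\times\Gamma_{b}$;
\item $(A_{b}F-F'A_{b})_{b\geq1}$ is null for every $f\in C[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_{n}$ be the permutation operator of the cycle $0\mapsto2^{-n}\mapsto2\cdot2^{-n}\mapsto\ldots\mapsto1\mapsto0$. Then $U_{n}F-F'U_{n}$ has finite rank, and its norm is at most $\sup_{|s-t|\leq2^{-n}}|f(s)-f(t)|$. Moreover $U_{n+1}=H_{n}U_{n}$, where the involution $H_{n}$ exchanges $v$ and $v+2^{-n-1}$ for each $v\in\Gamma_{n+1}\setminus\Gamma_{n}$.

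Let $z(s)$, for $0\leq s\leq1$, run at constant speed along a unit semicircle from $1$ to $-1$. Define a Lipschitz path by
\[U(n+s)=\frac{1+z(s)}{2}U_{n}+\frac{1-z(s)}{2}U_{n+1}=\left(\frac{I+H_{n}}{2}+z(s)\frac{I-H_{n}}{2}\right)U_{n}.\]
The factor in parentheses is inverted by conjugating $z(s)$, and $|1+z(s)|+|1-z(s)|\leq2\sqrt2$. So $A_{b}=U(\sqrt{b})$ has all the stated properties.
\end{proof}

The next result is \cite[Theorem 10.4]{B}, with explicit summands and a smaller constant. The boundedness assumption, implicit there, makes the direct sums meaningful.

\begin{theorem}\label{homotopy}
For $t\in[0,1]$, let $\psi_{t},\zeta_{t}:\Lambda\to B(l^{p})$ and $\rho_{t}:\Lambda\to B(l^{p}\oplus l^{p})$. Suppose that, for each $\alpha\in\Lambda$, the path $t\mapsto\pi(\psi_{t}(\alpha))$ is continuous, $\sup_{t}\|\rho_{t}(\alpha)\|<\infty$, and every $\kappa_{t}(\alpha)=\rho_{t}(\alpha)-\psi_{t}(\alpha)\oplus\zeta_{t}(\alpha)$ is compact. Then
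\[\psi_{0}\oplus\bigoplus_{u\in\Gamma_{+}}\rho_{u}\quad\text{and}\quad\psi_{1}\oplus\bigoplus_{u\in\Gamma_{+}}\rho_{u}\]
are $2$-similar modulo compact operators.
\end{theorem}
\begin{proof}
By the Bartle--Graves theorem \cite{BG}, a quotient map of Banach spaces has a continuous right inverse. So after compact perturbations we may assume that each path $t\mapsto\psi_{t}(\alpha)$ is norm continuous. We may also take $\zeta_{t}$ to be the second diagonal corner of $\rho_{t}$, so that $\zeta_{t}(\alpha)$ and $\kappa_{t}(\alpha)$ are bounded in $t$.

By Lemma \ref{blocking}, choose a blocking with $\psi_{u}(\alpha)\in\mathcal{B}$ for all $u\in\Gamma$ and $\alpha\in\Lambda$. For $u\in\Gamma_{n+1}\setminus\Gamma_{n}$ with $n\geq1$, put $\Pi_{u}=(I-P_{m_{n}})\oplus0$. Let the blocking grow so fast that
\begin{equation}\label{kappa}
\|\Pi_{u}\kappa_{u}(\alpha_{i})\|+\|\kappa_{u}(\alpha_{i})\Pi_{u}\|\leq1/n\qquad(u\in\Gamma_{n+1}\setminus\Gamma_{n},\ i\leq n).
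\end{equation}
Let $W=[A]_{0}$, with $A$ as in Lemma \ref{cycle}. Let $\Psi=\bigoplus_{u\in\Gamma}\psi_{u}$, and let $\Psi'$ be the same sum with $\psi_{1}$ in the place of $\psi_{0}$.

We claim that $W\Psi(\alpha)-\Psi'(\alpha)W$ is compact. By piecewise linear interpolation, the path $\psi_{t}(\alpha)$ is a uniform limit of sums of paths $f(t)T$ with $f\in C[0,1]$ and $T\in\mathcal{B}$. So it is enough to treat one such path. Viewing $F$ and $F'$ as constant sequences, we then have
\[W\Psi(\alpha)-\Psi'(\alpha)W=[AF-F'A]_{0}T^{(\Gamma)}+[F']_{0}\big(WT^{(\Gamma)}-T^{(\Gamma)}W\big).\]
This is compact by Lemmas \ref{cycle}(iii) and \ref{slow}, which proves the claim.

After reordering summands, the two maps in the theorem are $(\Psi\oplus Z)+\kappa$ and $(\Psi'\oplus Z)+\kappa$, where $Z=\bigoplus_{u\in\Gamma_{+}}\zeta_{u}$ and $\kappa=0\oplus\bigoplus_{u\in\Gamma_{+}}\kappa_{u}$. Take $S=W\oplus I$, so that $\|S\|\|S^{-1}\|\leq2$. By the claim, it remains to show that $S$ commutes with $\kappa(\alpha)$ modulo compact operators.

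Let $\Pi$ act as the identity on the three summands $u\in\Gamma_{1}$ and as $\Pi_{u}$ on the others. Lemma \ref{cycle}(ii) gives $S-I=\Pi(S-I)\Pi$. By (\ref{kappa}), both $\Pi\kappa(\alpha)$ and $\kappa(\alpha)\Pi$ are compact. Hence so are $(S-I)\kappa(\alpha)$ and $\kappa(\alpha)(S-I)$.
\end{proof}

Let $\mathcal{A}_{1}$ and $\mathcal{A}_{2}$ be separable unital Banach algebras isomorphic to subalgebras of $B(l^{p})$. A homomorphism $\tau:\mathcal{A}_{1}\to\mathcal{A}_{2}$ acts on classes by $\tau_{*}\cls{\phi}=\cls{(\phi\circ\tau)\oplus(\pi\circ\theta)}$, where $\pi\circ\theta$ is a trivial isomorphic extension for $\mathcal{A}_{1}$.

\begin{corollary}\label{invariance}
Let $\tau_{t}:\mathcal{A}_{1}\to\mathcal{A}_{2}$, for $t\in[0,1]$, be homomorphisms such that $t\mapsto\tau_{t}(a)$ is continuous for each $a\in\mathcal{A}_{1}$. Then $(\tau_{0})_{*}$ and $(\tau_{1})_{*}$ agree on the invertible elements of $\Ext(\mathcal{A}_{2},K(l^{p}))$.
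\end{corollary}
\begin{proof}
Let $\phi\oplus\phi'=\pi\circ\rho$ with $\rho$ a homomorphism. By uniform boundedness, $\sup_{t}\|\tau_{t}\|<\infty$, so $\Sigma=\bigoplus_{u\in\Gamma_{+}}\rho\circ\tau_{u}$ is a homomorphism. Apply Theorem \ref{homotopy} on a countable dense subset of $\mathcal{A}_{1}$, taking $\rho_{t}=\rho\circ\tau_{t}$ and letting $\psi_{t},\zeta_{t}$ be its diagonal corners. By density, the homomorphisms $(\phi\circ\tau_{i})\oplus(\pi\circ\Sigma)$, for $i=0,1$, are conjugate by an invertible operator. Add two copies of $\pi\circ\theta$ to each. Since $\pi\circ(\Sigma\oplus\theta)$ is a trivial isomorphic extension, $(\tau_{0})_{*}\cls{\phi}=(\tau_{1})_{*}\cls{\phi}$.
\end{proof}

\end{document}
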